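\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\begin{document}
\title{\bf Uniqueness and location of the boson--fermion crossover in systems with $M$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From the partition function of an ideal gas with at most $M$ particles per state, we determine the sign of the thermodynamic scalar curvature $R$ for every fugacity $z$, every $M$ and every dimension $D>0$. We prove that for $M\geq2$ the curvature has exactly one zero $z_*(M)$, and that for $M=1$ it is always negative. We also obtain the large-$M$ behavior of $z_*$ in all dimensions. For $D\geq 2$ it is not monotonic in $M$: it exceeds $1$ precisely for $M\geq15$ when $D=3$, and for $M\geq244$ when $D=2$, and it then tends to $1$. For $D>2$ the limiting crossover lies inside the Bose condensed phase, at the condensate fraction $(D-2)/2D$.
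\end{abstract}

\section{Introduction}
Gentile \cite{G} introduced an ideal gas in which a one-particle state holds at most $M$ particles. Its partition function is also that of the $M$-statistics of Chen, Ng and van Dam \cite{WND}. For $M\geq2$ the gas resembles a Bose gas when dilute and a Fermi gas when degenerate. The passage between these regimes can be followed with the thermodynamic scalar curvature $R$ \cite{R}, which in the convention of \cite{JM} is positive for bosons and negative for fermions (see also \cite{PC}).

The curvature of the Gentile gas was studied by Oshima, Obata and Hara \cite{OOH}, and by Mirza and Mohammadzadeh \cite{MM}, whose plots show two zeros in $1/M$ for some fugacities $z>1$. Ubriaco \cite{U} evaluated $R$ numerically for $D=2,3$. For the values $M>1$ examined he found one change of sign in $z$, and he concluded that it moves to larger $z$ as $M$ grows and that the gas is fermionic for all $M$ when $z>1$. Recently Zaldivar, Idrissov and Quevedo \cite{ZIQ} expressed $R$ through the derivative of a single response function, related its dilute limit to the second virial coefficient, and plotted the degeneracy at which it changes sign for $D=2$. To our knowledge it has not been proved that there is only one crossover, and its large-$M$ asymptotics have not been derived.

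Here we settle both questions in every dimension. The uniqueness proof counts sign changes under an integral transform, a classical idea \cite{K}. The standard total positivity of the kernel does not cover $D=1$ or $D=3$, so these cases need an additional argument. In Section \ref{M} we describe the model and state a property of a single level, which is proved in the Appendix. In Section \ref{SC} we prove that the crossover is unique and locate it. In Section \ref{C} we compare our results with the earlier ones.

\section{Quantum $M$-statistics}\label{M}
Let $N=M+1$, $t=\ln z$ and $s=D/2$. A level of energy $\epsilon$ contributes $\phi(t-\beta\epsilon)$ to $\ln Z$, where
\begin{equation}
\phi(t)=\ln\sum_{j=0}^Me^{jt},\qquad
v(t)\equiv\phi''(t)=\frac{1}{4\sinh^2(t/2)}-\frac{N^2}{4\sinh^2(Nt/2)}.
\end{equation}
The variance $v$ of the occupation number is positive, even, analytic and exponentially decaying, and $\int_{-\infty}^\infty v\,dt=M$. For $a>0$ define
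\begin{equation}
(I^af)(t)=\frac1{\Gamma(a)}\int_0^\infty x^{a-1}f(t-x)\,dx .
\end{equation}
In the thermodynamic limit, with thermal wavelength $\lambda$ and density $n$,
\begin{equation}
\ln Z=\frac{V}{\lambda^D}F(t),\qquad F=I^s\phi=I^{s+2}v,\qquad n\lambda^D=F'(t).
\end{equation}
For $z\le1$ we have $F={\rm Li}_{s+1}(z)-N^{-s}{\rm Li}_{s+1}(z^N)$. We allow any real $s>0$, which covers every density of states proportional to $\epsilon^{s-1}$.

We use the following rules \cite{SKM} for smooth $f$ that decays exponentially at $-\infty$ together with its derivatives. The operator $I^a$ commutes with $d/dt$, and $(I^{a+1}f)'=I^af$. Moreover,
\begin{align}
t\,I^af&=I^a(tf)+aI^{a+1}f,\label{comm}\\
(I^sf)'(t)&=\frac{1-s}{\Gamma(s)}\int_0^\infty x^{s-2}[f(t)-f(t-x)]\,dx\qquad(0<s<1).\label{march}
\end{align}
The first follows from $t=(t-x)+x$. The second is Marchaud's formula and follows by integrating by parts.

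For $t\neq0$ put
\begin{equation}
u=-\frac{v}{v'},\qquad Y=2u',\qquad L=-\frac{tv''}{v'}=\frac{t\,(1+Y/2)}{u}.
\end{equation}
Then $u$ is odd, while $Y$ and $L$ are even. For $M=1$ we have $u=\coth(t/2)$, so $Y$ is negative and strictly increasing on $t>0$.

\begin{lemma}
Let $M\geq2$. The following statements hold on $t>0$.
\begin{itemize}
\item[(a)] $v'<0$ and $Y<1$.
\item[(b)] $Y$ increases strictly up to a positive maximum, and afterwards decreases strictly and stays positive.
\item[(c)] If $Y(t_0)>0$, then $L(t_0)>1$, and $L(t)-L(t_0)$ has the sign of $t-t_0$.
\end{itemize}
\end{lemma}

\section{Scalar Curvature}\label{SC}
The metric is $g_{ij}=\partial^2\ln Z/\partial\beta^i\partial\beta^j$, with $\beta^1=\beta$ and $\beta^2=-t$. We insert $\ln Z\propto\beta^{-s}F(t)$ in
\[
R=\frac1{2(\det g)^2}\begin{vmatrix}g_{11}&g_{22}&g_{12}\\ g_{11,1}&g_{22,1}&g_{12,1}\\ g_{11,2}&g_{22,2}&g_{12,2}\end{vmatrix}
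\]
and obtain Eq.\ (15) of \cite{U} in the form
\begin{equation}
R=\frac{\lambda^D}{2V}\,\frac{(s+1)\,Q}{[(s+1)FF''-sF'^2]^2},\qquad
Q=F'^2F''+FF'F'''-2FF''^2.\label{r}
\end{equation}
As observed in \cite{ZIQ}, the sign of $R$ is that of $A'=Q/F'^3$, where $A=FF''/F'^2$ is the product of the pressure and the isothermal compressibility. The Cauchy--Schwarz inequality applied to $I^{s}v$, $I^{s+1}v$ and $I^{s+2}v$ gives $A>s/(s+1)$ \cite{ZIQ}, so the denominator in Eq.\ (\ref{r}) never vanishes.

\subsection{Uniqueness of the crossover}
\begin{theorem}\label{T1}
Let $s>0$. If $M=1$, then $R<0$ for all $z>0$. If $M\geq2$, there is a number $z_*(M)$ such that $R>0$ for $z<z_*$ and $R<0$ for $z>z_*$, and the zero at $z_*$ is simple.
\end{theorem}

\begin{proof}
As $t\to+\infty$ we have $I^av\sim Mt^{a-1}/\Gamma(a)$. Hence $A$ goes from $1$ at $t=-\infty$ to $s/(s+1)$ at $t=+\infty$, and $Q$ is negative somewhere. For $M\geq2$ the expansion $F=z+2^{-s-1}z^2+O(z^3)$ gives $Q\sim2^{-s-1}z^4>0$ at small $z$. It therefore suffices to show that $Q(t_0)=0$ implies $M\geq2$ and $Q'(t_0)<0$.

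\smallskip\noindent{\it Reduction to one level.}
Let $h=F/F'$, so that $h'=1-A$ and $h''=-Q/F'^3$. Let $\ell(t)$ be the tangent line to $h$ at $t_0$, and let $b$ be its slope. Then $\ell(t_0)>0$ and $b<1/(s+1)$. The function $W=F-\ell F'=F'(h-\ell)$ satisfies
\begin{equation}
W=W'=W''=0,\qquad W'''=-Q'/F'^2\qquad\text{at }t_0.
\end{equation}
By Eq.\ (\ref{comm}),
\begin{equation}
W=I^{s+2}f,\qquad f=cv-\ell v'=-v'(cu+\ell),\qquad c=1-(s+2)b.
\end{equation}
The three vanishing conditions now read
\begin{equation}
\int_0^\infty x^{s-1+j}f(t_0-x)\,dx=0,\qquad j=0,1,2.\label{mom}
\end{equation}
The function $f$ is analytic and not identically zero. It must change sign at least three times on $(-\infty,t_0)$. Otherwise some nonzero polynomial of degree at most two would have the sign of $f$ there, contradicting Eq.\ (\ref{mom}).

\smallskip\noindent{\it The slope $b$ is negative.}
We use $f(0)=cv(0)$ and $(cu+\ell)'=cY/2+b$.
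\begin{itemize}
\item If $c=0$, then $f=-\ell v'$ has at most two zeros.
\item If $c<0$, then $|c|=(s+2)b-1<b$. Since $Y<1$, the function $cu+\ell$ increases on each half-line, and $f$ has at most two zeros.
\item If $c>0$ and $b\geq0$, a negative zero of $f$ requires $\ell>0$ there and a positive zero requires $\ell<0$ there. As $\ell$ is nondecreasing, all zeros lie on one half-line. On it the equation $Y=-2b/c\leq0$ has at most one solution, so again $f$ has at most two zeros.
\end{itemize}
Hence $b<0$, $c>0$, and $\ell>0$ on $(-\infty,t_0]$. If $t_0\geq0$, it follows that $f>0$ on $[0,t_0]$. Thus the sign changes occur at negative $t$.

On $t<0$ the equation $Y=-2b/c>0$ has no solution if $M=1$, which excludes that case by Rolle's theorem. For $M\geq2$ it has at most two solutions, by part (b) of the Lemma. So $f$ has exactly three zeros $t_1<t_2<t_3$ in $(-\infty,t_0]$, all of them sign changes, and $f>0$ on $(t_3,t_0]$. Also $cu+\ell$ is strictly monotonic on $[t_3,0)$.

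Put $x_i=t_0-t_i$ and
\[
k(x)=f(t_0-x)(1-x/x_1)(1-x/x_2).
\]
Then $k>0$ on $[0,x_3)$ and $k\leq0$ on $[x_3,\infty)$. We now prove that $W'''(t_0)>0$.

\smallskip\noindent{\it The case $s\geq1$.}
For $s=1$ we have $W'''(t_0)=f(t_0)>0$. For $s>1$, Eq.\ (\ref{mom}) gives
\[
\Gamma(s-1)W'''(t_0)=\int_0^\infty x^{s-2}f(t_0-x)\,dx=\int_0^\infty x^{s-2}\Big(1-\frac x{x_3}\Big)k(x)\,dx>0 .
\]

\smallskip\noindent{\it The case $s<1$, $t_0\leq0$.}
On $(t_3,t_0)$ the function $m=-(cu+\ell)$ is positive and increasing, $\ell$ is positive and decreasing, and $v$ is increasing. So $f=cv/(1+\ell/m)$ is increasing there, and $k(x)<k(0)$ for all $x>0$. By Eqs.\ (\ref{march}) and (\ref{mom}),
\[
W'''(t_0)=\frac{1-s}{\Gamma(s)}\int_0^\infty x^{s-2}[k(0)-k(x)]\,dx>0 .
\]

\smallskip\noindent{\it The case $s<1$, $t_0>0$.}
We have $W''=(1-2b)F''-\ell F'''$ and $W'''=(1-3b)F'''-\ell F''''$. The first identity gives $F'''(t_0)>0$. By the second, it is enough to prove $F''''(t_0)\leq0$. Equation (\ref{march}) shows that $(I^sp)'(t_0)\leq0$ for any function $p$ whose minimum over $(-\infty,t_0]$ is attained at $t_0$. We construct a suitable $p$.

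Suppose first that $Y(t_0)\leq0$. On $(0,t_0]$ the function $Y$ increases and $u$ decreases. Hence $-v''/v'=(1+Y/2)/u$ is at most $\theta=\max\{0,-v''(t_0)/v'(t_0)\}$ there. So $p=v'+\theta v$ is nonincreasing on $[0,t_0]$. It is nonnegative for $t\leq0$, and $p(t_0)=v'(t_0)[1-\theta u(t_0)]\leq0$. Therefore $F''''+\theta F'''\leq0$ at $t_0$.

Suppose next that $Y(t_0)>0$, and let $L_0=L(t_0)>1$. The even function $p=tv'+(L_0-1)v$ has derivative $v'(L_0-L)$. By part (c) of the Lemma, its global minimum is at $t_0$. Equation (\ref{comm}) gives $I^sp=tF'''+(L_0-1-s)F''$, and therefore $t_0F''''+(L_0-s)F'''\leq0$ at $t_0$.

In both cases $F''''(t_0)\leq0$, which completes the proof.
\end{proof}

\subsection{Large maximum occupancy}
Let $n_*$ denote the density at $z_*$.

\begin{theorem}\label{T2}
As $M\to\infty$ the following statements hold.
\begin{itemize}
\item[(i)] If $s>1$, then
\begin{equation}
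\ln z_*\sim\left[\frac{(s-1)\Gamma(s+1)\zeta(s)}{(s+1)M}\right]^{1/s},\qquad n_*\lambda^D\to\frac{2s}{s+1}\,\zeta(s).
\end{equation}
At fixed $n\lambda^D>\zeta(s)$, let $f_0=1-\zeta(s)/(n\lambda^D)$ be the condensate fraction of the Bose gas. Then
\begin{equation}
\frac{V}{\lambda^D}\,R\to\frac{1}{2s(s+1)\zeta(s+1)}\left(\frac{s-1}{f_0}-2s\right).\label{cond}
\end{equation}
\item[(ii)] If $s=1$, then $\ln z_*\sim M^{-1}\sqrt{(\ln M)/2}$ and $n_*\lambda^2-\ln M\sim\sqrt{(\ln M)/2}$.
\item[(iii)] If $s<1$, then $M\ln z_*$ tends to the unique point at which $B'B'''-2B''^2$ changes sign, where $B$ is defined in Eq.\ (\ref{B}) below.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $t\to0^+$ with $Mt^s/\Gamma(s+1)\to\nu\in(0,\infty)$. The symmetry $\phi(x)=Mx+\phi(-x)$ gives
\begin{align*}
F&=\frac{Mt^{s+1}}{\Gamma(s+2)}+\frac1{\Gamma(s)}\int_0^\infty\phi(-x)\left[(t+x)^{s-1}+(t-x)_+^{s-1}\right]dx,\\
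F'&=\frac{Mt^{s}}{\Gamma(s+1)}+\frac1{\Gamma(s)}\int_0^\infty\phi'(-x)\left[(t+x)^{s-1}-(t-x)_+^{s-1}\right]dx .
\end{align*}
The functions $\phi(-x)$ and $\phi'(-x)$ converge from below to $-\ln(1-e^{-x})$ and $1/(e^x-1)$. The last bracket is $O(x+x^{s-1})$ uniformly in $t\le1$. Dominated convergence gives $F\to\zeta(s+1)$ and $F'\to\zeta(s)+\nu$.

Next fix $0<\delta<1$ and $0<a\leq s$, and consider $\int(t-x)_+^{a-1}v(x)\,dx$. Since $v(x)\leq1/(4\sinh^2(x/2))$, the region $|x|>\delta t$ contributes $O(t^{a-2}+\ln(1/t))=o(Mt^{a-1})$. The integral of $v$ over $|x|\leq\delta t$ is $M-O(1/t)\sim M$. Letting $\delta\to0$ we get $I^av\sim Mt^{a-1}/\Gamma(a)$. Thus $tF''\to s\nu$ and $t^2F'''\to s(s-1)\nu$, and Eq.\ (\ref{r}) yields
\[
\frac{V}{\lambda^D}\,R\to\frac{(s-1)\zeta(s)-(s+1)\nu}{2s(s+1)\zeta(s+1)\,\nu}.
\]
By Theorem \ref{T1}, the value of $Mt^s/\Gamma(s+1)$ at the crossover tends to the zero $\nu=(s-1)\zeta(s)/(s+1)$ of this limit. Since $F'$ is increasing, fixing the density forces $Mt^s/\Gamma(s+1)\to n\lambda^D-\zeta(s)$, which gives Eq.\ (\ref{cond}).

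(ii) Now $F'=\phi$, $F''=\phi'$ and $F'''=v$. Take $t=y/N$ with $y=\theta\sqrt{\ln N}$ and $\theta>0$. The explicit formulas give
\[
F\to\zeta(2),\qquad F'=\ln N+y-\ln y+o(1),\qquad F''\sim N,\qquad F'''\sim N^2/y^2 .
\]
Hence $Q/N^2\to\zeta(2)(\theta^{-2}-2)$, and Theorem \ref{T1} gives the claim.

(iii) For noninteger $s$, the function
\begin{equation}
B(y)={\rm Li}_{s+1}(e^y)-\Gamma(-s)(-y)^s\qquad(y<0)\label{B}
\end{equation}
continues analytically to the real line, with $B^{(j)}(0)=\zeta(s+1-j)$ \cite[Sec.\ 1.11]{E}. The singular terms cancel in $F$, so that for all real $t$
\begin{equation}
F(t)=B(t)-N^{-s}B(Nt).\label{FB}
\end{equation}
For $s<1$ it follows that $N^{2s-4}Q(y/N)\to\zeta(s+1)q(y)$, where $q=B'B'''-2B''^2$.

As $y\to-\infty$ we have $-B'\sim\Gamma(1-s)|y|^{s-1}$ and $q\sim s(1-s)\Gamma(1-s)^2|y|^{2s-4}>0$. The function $-B'(y)=\lim N^{s-1}F'(y/N)$ is nondecreasing, and is therefore positive everywhere. If $q\geq0$ held everywhere, $-1/B'$ would be positive and concave on the whole line, hence constant, which is false. So $q$ takes both signs.

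By Theorem \ref{T1}, $q$ is never negative to the left of a point where it is positive. Being analytic, it changes sign at exactly one point, and $N\ln z_*$ converges to that point.
\end{proof}

\subsection{Unit fugacity}
\begin{theorem}\label{T3}
For $D=3$, $z_*(M)>1$ if and only if $M\geq15$. For $D=2$, $z_*(M)>1$ if and only if $M\geq244$.
\end{theorem}

\begin{proof}
By Theorem \ref{T1}, $z_*>1$ is equivalent to $Q(0)>0$.

For $D=3$, Eq.\ (\ref{FB}) gives $F^{(j)}(0)=\zeta(\frac52-j)(1-N^{j-3/2})$. With $m=\sqrt N+1+1/\sqrt N>3$ we obtain
\[
\frac{N\,Q(0)}{(\sqrt N-1)^3}=\zeta(\tfrac52)\zeta(\tfrac32)|\zeta(-\tfrac12)|\,m^2-2\zeta(\tfrac52)\zeta(\tfrac12)^2\,m+\zeta(\tfrac32)^2|\zeta(\tfrac12)| .
\]
With the tabulated values of $\zeta$, this quadratic is $0.72853m^2-5.72181m+9.96620$. Its roots are approximately $2.607$ and $5.246$. Now $m$ increases with $N$, is less than $5.14$ for $N=15$, and equals $5.25$ for $N=16$.

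For $D=2$, the values of $F,F',F'',F'''$ at $t=0$ are $\zeta(2)M/N$, $\ln N$, $M/2$ and $(N^2-1)/12$. With $x=\ln N$,
\[
\frac{Q(0)}M=\frac{x^2}2+\zeta(2)\left(\frac{x\sinh x}6-\cosh x+1\right)
=\frac{x^2}{2}+\zeta(2)\sum_{j\geq1}\frac{j-3}{3}\,\frac{x^{2j}}{(2j)!}.
\]
The coefficients of $x^2$ and $x^4$ are negative and all others are nonnegative, so there is one positive zero. To two decimals, the closed form equals $-0.07$ at $N=244$ and $0.02$ at $N=245$.
\end{proof}

\section{Conclusions}\label{C}
We have proved that an ideal gas with $M\geq2$ passes from bosonic to fermionic curvature exactly once, in any dimension. Equivalently, the product of the pressure and the isothermal compressibility has a single maximum. This extends the single crossover seen in the plots of \cite{U} to all $M\geq2$ and $D>0$.

Two other conclusions of \cite{U} do not survive. The gas is not always fermionic for $z>1$, by Theorem \ref{T3}. Nor does the crossover fugacity always increase with $M$, since for $D\geq2$ it approaches $1$ from above. For fixed $z$ slightly larger than $1$, the curvature is therefore negative at $M=1$, positive for some intermediate $M$, and negative again for large $M$. This accounts for the pairs of zeros seen numerically in \cite{MM}.

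Two and three dimensions also differ for large $M$. For $D=2$ the crossover density grows like $\ln M$. For $D=3$ it tends to $\frac65$ of the critical density of the Bose gas. In that limit the curvature remains finite in the condensed phase, and it changes sign when the condensate fraction is $1/6$, that is, at $T=(5/6)^{2/3}T_c$.

\appendix
\section{Proof of the Lemma}
The notation introduced here is local to this Appendix. Let $t>0$, $N\geq3$, and
\[
\sigma=\sinh^2(t/2),\qquad \tau=\tanh^2(t/2),\qquad \varepsilon=1-\tau=\frac1{1+\sigma}.
\]
A dot denotes $\sigma\,d/d\sigma=\sqrt\tau\,d/dt$, so that $\dot\varepsilon=-\varepsilon\tau$. Define
\[
P=\frac{\sinh^2(Nt/2)}{N^2\sigma}=\prod_{j=1}^{M}\Big(1+\frac{\sigma}{\sin^2(\pi j/N)}\Big),\qquad r=\frac1P,\qquad g=\frac{\dot P}{P-1}>1 .
\]
Then $v=(1-r)/4\sigma$ and
\begin{equation}
g(1-r)=N\sqrt\tau\coth(Nt/2)-1.\label{gN}
\end{equation}
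Differentiation gives a closed system in which $N$ does not appear:
\[
\dot r=-gr(1-r),\qquad \dot g=\varepsilon(g+1)/2-g^2r .
\]
We abbreviate
\begin{gather*}
\gamma=g-1,\quad \alpha=\gamma/\varepsilon,\quad H=g\alpha,\quad \eta=\varepsilon/g,\quad X=1-g^2r/\varepsilon,\\
\rho=gr=\eta(1-X),\quad J=1/(1-\rho),\quad \chi=g-(\varepsilon+\eta)/2,\\
\xi=\chi J,\quad \omega=\rho\xi,\quad C=H-2X,\quad E=2X-1+r .
\end{gather*}
The system implies
\begin{gather*}
\dot\gamma=\varepsilon(\gamma/2+X),\qquad \dot X=\rho(H-X),\qquad\dot\rho=-\chi\rho,\qquad \dot E=\rho(2C+E),\\
\dot H=(2g-1)(\gamma/2+X)+\tau H=H+X+\gamma(2X-1/2).
\end{gather*}
As $\sigma\to0$, $\gamma$ is a positive multiple of $\sigma$ up to $O(\sigma^2)$. The equation for $\dot\gamma$ then gives $X=\gamma/2+O(\sigma^2)$. We will use the following elementary principle: a function that tends to $0$ as $\sigma\to0$, and has positive derivative wherever it is nonpositive, is positive.

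\subsection*{Step 1. Basic bounds}
Clearly $X<1$, and the principle gives $X>0$. Hence $\rho<1$ and $\dot\gamma>0$. Wherever $C\leq0$ we have $X\geq\eta X\geq\gamma/2$, and so
\[
\dot C=(2g-1)(\gamma/2+X)+\tau H-2(1-X)(\gamma-\eta X)\geq\gamma-(1-X)\gamma>0 .
\]
Thus $C>0$. It follows that $\dot X>0$ and $\chi-(1-\rho)=\gamma-\eta(\gamma/2+X)>0$, that is, $\xi>1$.

Since $-\dot v/v=1-\rho$, we have $v'<0$ and $u=\sqrt\tau J$. Using $\dot J=-\omega J$ we find
\begin{equation}
Y=J(\varepsilon-2\omega)=\varepsilon EJ^2,\qquad \dot Y=\varepsilon\rho J^2\Delta,\qquad
\Delta=2C-E\Big(\frac\tau\rho+2\xi-1\Big).\label{Y}
\end{equation}
If $E\leq0$, then $\Delta>0$. If $E>0$, then Eq.\ (\ref{Y}) and $\xi=\chi+\omega$ give
\begin{equation}
\rho<\omega<\varepsilon/2,\qquad \xi<g-\eta/2,\qquad Y<\varepsilon,\qquad E<1,\label{Epos}
\end{equation}
where the last bound uses $r<1-X$. This proves (a).

Once $E\geq 0$ we have $\dot E>0$, so $E$ stays positive. As $\sigma\to\infty$, $E\to1$ and $Y\to0^+$. To prove (b) it is therefore enough to establish two facts:
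\begin{equation}
\Delta>0\ \text{ if }\ \alpha\leq\tfrac{11}5;\qquad\qquad \ddot Y<0\ \text{ if }\ \Delta=0\ \text{ and }\ \alpha>\tfrac{11}5.\label{two}
\end{equation}

For $N=3$ we have $P=(1+4\sigma/3)^2$ and $J=1+9/(2\sigma(4\sigma+9))$. With $p=4\sigma/(4\sigma+9)$,
\[
\sigma\dot Y=\tfrac12-\tfrac1{10}\tau^2+\tfrac35p^2-2p^3 .
\]
This is positive for $\sigma\leq3$, where $p\leq4/7$, and it has negative derivative for $\sigma\geq3$. Since $\alpha=8/3$ at $\sigma=3$ and $\alpha$ is increasing, (\ref{two}) follows.

In Steps 2--4 let $N\geq4$. Then
\begin{equation}
\gamma>1\ \text{ and }\ \alpha>\tfrac{11}5\qquad\text{for }\sigma\geq\tfrac65.\label{big}
\end{equation}
For $N=4$ this follows from $\gamma=8\sigma(1+\sigma)/(5+8\sigma+4\sigma^2)$. For $N\geq5$ it follows from $g>N\sqrt\tau-1$, a consequence of Eq.\ (\ref{gN}).

\subsection*{Step 2. An upper bound for $X$}
Put $\psi=1+\sigma/3$ and $w=1-4X/5$. We claim that
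\begin{equation}
\Lambda\equiv\frac{2\psi X}{wH}<1\qquad\text{for }0<\sigma\leq\tfrac65.\label{bar}
\end{equation}
Since $1/\eta=1+\sigma+\alpha$, we have
\[
\frac{\dot\Lambda}{\eta\Lambda}=\frac{1-X}{w}\Big(\frac HX-1\Big)-(1+\sigma+\alpha)\Big(\frac1\psi+\frac XH\Big)-2X+\frac12 .
\]
Suppose that $\Lambda\geq1$ and $\alpha\geq5\psi X/3$. We use $X/H\geq w/2\psi$, $w<1$, and
\[
(1+4X/5)w^2-(1-X)=X(1-8X/5)^2/5\geq0 .
\]
These give
\[
\frac{\dot\Lambda}{\eta\Lambda}\leq2\psi\Big(1+\frac{4X}5\Big)-X-\frac12-\Big(\frac{1+\sigma}\psi+\frac{5X}3\Big)\Big(\frac32-\frac{2X}5\Big).
\]
The right side is convex in $\sigma$. At $\sigma=0$ it equals $-\frac32X+\frac23X^2$, and at $\sigma=\frac65$ it equals $-\frac2{35}-\frac{221}{350}X+\frac23X^2$. Both are negative for $0<X<1$, so $\dot\Lambda<0$.

As $\sigma\to0$ we have $\Lambda\to1$ and $\alpha/X\to2$. The principle, applied to $1-\Lambda$, gives $\Lambda<1$ for small $\sigma$. At any point where $\Lambda=1$, the condition $\alpha\geq5\psi X/3$ also holds. Otherwise $\varepsilon\psi\leq1$ would give
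\[
H=\alpha(1+\varepsilon\alpha)<\tfrac53\psi X\,(1+\tfrac53X)<2\psi X/w,
\]
because $(1+\frac53X)(1-\frac45X)<\frac65$. So $\dot\Lambda<0$ at such a point, and $\Lambda$ cannot reach $1$ from below. This proves (\ref{bar}).

\subsection*{Step 3. The region $\alpha\leq11/5$}
Here $\sigma<6/5$ by (\ref{big}), and we may assume $E>0$. From $\alpha(1+\alpha)\geq H>2X$ we get $\alpha>X$. Hence $g^2/\varepsilon=H+1+\sigma+\alpha>1+3X$, and
\[
E\leq2X-1+\frac{1-X}{1+3X}=\frac{6X^2-2X}{1+3X}\leq1.03\,X^2 .
\]
The last inequality holds because $3.09X^2-4.97X+2$ has negative discriminant. By (\ref{Epos}) and $\tau/\rho=\sigma g/(1-X)$,
\[
\Delta>2(H-2X)-1.03\,X^2\Big(\frac{\sigma g}{1-X}+2g-1-\eta\Big).
\]
The right side decreases with $X$ when the other variables are fixed. Put $k=H/\psi$, so that $k<10$. By (\ref{bar}), $X<\bar X=5k/(10+4k)$. We substitute $\bar X$ and multiply by $(1-4\bar X/5)/\bar X^2$. It then suffices to show that
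\begin{equation}
\frac{16\psi}5+\frac{8\sigma}{3k}>1.03\left[\frac{10\sigma g}{10-k}+\frac{2g-1-\eta}{1+2k/5}\right].\label{need}
\end{equation}

The last fraction is at most $3/2$. Indeed, $k=g\gamma/(1-2\tau/3)\geq g\gamma(1+2\tau/3)$, and the expression
\[
\tfrac32+\tfrac35g\gamma(1+\tfrac23\tau)-(2g-1-\varepsilon/g)
\]
is affine in $\varepsilon$ at fixed $g$. At $\varepsilon=0$ it equals $g^2-3g+\frac52>0$. At $\varepsilon=1$, using $1/g\geq1-g/4$, it is at least $0.6g^2-2.85g+3.5>0$.

We replace that fraction by $3/2$. At fixed $\sigma$ both $g$ and $k$ increase with $\alpha$, so it remains to check $\alpha=11/5$. There
\[
\frac1k=\frac{25(1+\sigma)(3+\sigma)}{33(16+5\sigma)}\geq\frac{25(1+\sigma)}{176}
\]
and
\[
\frac{10\sigma g}{10-k}=\frac{50\sigma(48+31\sigma+5\sigma^2)}{222+835\sigma+250\sigma^2}\leq1.6+1.4\sigma+0.35\sigma^2 .
\]
The second inequality is equivalent to
\[
355.2-753.2\sigma+96.7\sigma^2+392.25\sigma^3+87.5\sigma^4\geq0 .
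\]
This polynomial is convex for $\sigma\geq0$. At $\sigma=2/3$ its value exceeds $29$ and its slope lies between $2$ and $3$, so it is positive.

The left side of (\ref{need}) is thus at least $3.2+1.445\sigma+0.378\sigma^2$, and the right side is at most $3.193+1.442\sigma+0.361\sigma^2$. This proves the first part of (\ref{two}).

\subsection*{Step 4. The region $\alpha>11/5$}
At a zero of $\Delta$ we have $E>0$. Put $G=C+E=H-1+r$. Then
\begin{align*}
\dot Y/Y&=2\rho G/E-\rho-1+Y/J,\\
\dot G-\tau G&=(2g-1)(\gamma/2+X)+(\tau-\rho)(1-r).
\end{align*}
At the zero, $2\rho G/E=\tau+\rho+2\omega$ and $\dot E/E=\tau+2\omega$. One more differentiation gives
\[
\frac{\ddot Y}Y=\frac{2\rho G}E\Big(\frac{\dot G}G-\chi-\tau-2\omega\Big)+\omega(1-\rho+\varepsilon-2\omega).
\]
Using $2\omega G=\xi E(\tau+\rho+2\omega)$ we obtain
\[
\Theta\equiv-\frac{E\ddot Y}{2\rho Y}=G\chi-(\dot G-\tau G)-\frac{E\xi}2\,(3\varepsilon-1-3\rho-6\omega).
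\]
Since $X<1$, $E<1$ and $J(3\varepsilon-1-3\rho)\leq3\varepsilon-1$, it follows that
\[
\Theta>\Big[H-1-\tfrac12(3\varepsilon-1)_+\Big]\chi-\tfrac12(2g^2+g+1-2\varepsilon).
\]

If $\varepsilon\leq1/3$, then (\ref{big}) gives $g>2$, $\alpha>3$ and $\chi>g-\frac14$. Hence $\Theta>2g^2-\frac94g-\frac14>0$.

If $\varepsilon>1/3$, it suffices that
\[
\Big(\alpha-\frac{3\varepsilon+1}{2g}\Big)\left(1-\frac{1+\varepsilon+(1-\varepsilon)/g}{2g+1+(1-2\varepsilon)/g}\right)>1,\qquad g=1+\varepsilon\alpha .
\]
At fixed $\varepsilon$ both factors are positive and increase with $\alpha$, so we may set $\alpha=11/5$. Then $\varepsilon=5\gamma/11$ and $\gamma>11/15$, and the inequality becomes
\[
(187+167\gamma)(22+34\gamma+17\gamma^2)>110(1+\gamma)(44+45\gamma+22\gamma^2).
\]
This is $419\gamma^3+1487\gamma^2+242\gamma>726$, which holds for $\gamma\geq11/15$. We have proved (\ref{two}), and with it (b).

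\subsection*{Step 5. Proof of (c)}
Let $N\geq3$ again. On the initial interval where $Y\leq0$, the function $Y$ increases and $u$ decreases. So $L=t(1+Y/2)/u$ increases there as soon as it is positive.

Where $Y>0$, (\ref{Epos}) gives $u<2\sqrt\tau<t$, and hence $L>1$. In this region we write
\begin{equation}
L=\frac{t(2+\varepsilon)}{2\sqrt\tau}\left[1-\frac{\varepsilon}{2+\varepsilon}\Big(\frac{2\rho}\varepsilon+1-EJ\Big)\right].\label{Lf}
\end{equation}
The prefactor increases, because its derivative is a positive multiple of
\[
(2+\cosh t)\sinh t-t(1+2\cosh t)=\sum_{j\geq1}\frac{(4^j-4j)\,t^{2j+1}}{(2j+1)!}>0 .
\]
The positive functions $\varepsilon/(2+\varepsilon)$ and $\rho/\varepsilon=(1-X)/g$ decrease. Finally, $1-EJ=2\omega/\varepsilon$ is positive and has derivative $-\rho J[2C-(\xi-1)E]$. This derivative is negative for $\alpha\leq11/5$, because $\Delta>0$. It is negative for $\alpha>11/5$, because then $2C>22g/5-4>\gamma>(\xi-1)E$.

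Both factors in Eq.\ (\ref{Lf}) are therefore positive and increasing, which proves (c). \hfill$\Box$

\end{document}
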